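\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[An entropy proof of the weak Harnack inequality]
{An entropy proof of the weak Harnack inequality for degenerate Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak Harnack inequality for Kolmogorov equations
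$\LL u=f$ with measurable coefficients and unbounded lower order terms. Besides
local boundedness, it uses one test function: a convex truncation of a solution
of the constant coefficient equation, whose Fisher information is bounded by an
entropy. No Poincar\'e inequality, trajectories, covering argument or
Bombieri--Giusti lemma is needed. We also show that the inequality stated by
Anceschi and Rebucci for drifts $b\in L^q$ with $\dv b\ge0$ is false below a
critical value of $q$. We prove it for all the other values of $q$. In their
whole range we prove it with an explicit weight, and without the weight if
$\dv b\in L^q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is concerned with the weak Harnack inequality for the equation
\begin{equation}\label{eq}
\LL u:=\dv(A\nabla u)+Yu+\langle b,\nabla u\rangle+cu=f,
\qquad Y:=\langle Bx,D\rangle-\partial_t ,
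\end{equation}
where $z=(x,t)\in\R^{N+1}$ and $x=(x^{(0)},\dots,x^{(\kappa)})$ with
$x^{(j)}\in\R^{m_j}$. Here $D$ is the full gradient in $x$, while
\emph{$\nabla$, $\dv$ and $\Delta$ act on $x^{(0)}$ only}. Our structural
assumptions are those of Anceschi and Rebucci \cite{AR}.

\begin{itemize}
\item[\textbf{(H1)}] $A=A(z)$ is a measurable symmetric $m_0\times m_0$ matrix
with eigenvalues in $[\lambda,\Lambda]$, where $\lambda>0$.
\item[\textbf{(H2)}] $B$ is a constant matrix with $(Bx)^{(0)}=0$ and
$(Bx)^{(j)}=B_jx^{(j-1)}$ for $1\le j\le\kappa$, where $B_j$ has rank $m_j$.
\end{itemize}

By \cite{LP}, \textbf{(H2)} expresses in suitable coordinates that
$\K:=\Delta+Y$ is hypoelliptic and homogeneous. The parabolic case $\kappa=0$ is
included. We set $Q:=\sum_j(2j+1)m_j$. For the lower order terms we consider
both the main assumption of \cite{AR} and the alternative one of
\cite[Remark 1.7]{AR}.

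\begin{itemize}
\item[\textbf{(H3)}] $b,c,f\in L^q$ with $q>\frac34(Q+2)$, and $\dv b\ge0$ in
distributions.
\item[\textbf{(H3$'$)}] $c,f\in L^q$ and $b\in L^{2q}$ with $q>\frac12(Q+2)$.
\end{itemize}

\subsection{Main results}
For $0<r\le1$ and $R_0\ge2$ we use the cylinders
\[
\Q_r:=\{|x^{(j)}|<r^{2j+1}\ \forall j,\ -r^2<t<0\},\qquad
\Q^0:=\{|x^{(j)}|<R_0\ \forall j,\ -1<t<0\}.
\]
Let $\Q_r^-$ be the image of $\Q_r$ under $t\mapsto-1-t$, and put
$\Q_+:=\Q_{1/2}$ and $\Q_-:=\Q^-_{1/2}$. Suprema and infima are essential ones.

\begin{definition}
Let $u,\nabla u\in L^2$ and $cu\in L^1_{\rm loc}$ in a cylinder. We call $u$ a
weak super-solution if $\LL u\le f$ in distributions. We call it a weak solution
if $\LL u=f$ and $Yu=\dv H_1+H_0$ for some $H_0,H_1\in L^2$.
\end{definition}

This includes the solutions and super-solutions in the space $\mathcal W$ of
\cite{AR}; see the remark after Lemma \ref{sobolev}. The main result of that
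paper, \cite[Theorem 1.3]{AR}, asserts that under \textbf{(H1)}--\textbf{(H3)}
non-negative super-solutions satisfy
\begin{equation}\label{WH}
\Big(\int_{\Q_-}u^p\Big)^{1/p}\le C\Big(\inf_{\Q_+}u+\|f\|_{L^q(\Q^0)}\Big),
\end{equation}
with some small radius $\omega$ in place of our $\frac12$. Decreasing the radius
only weakens the inequality.

That statement needs two corrections. The first is minor. The constant must be
allowed to depend on the size of the lower order coefficients, as $u=e^{-kt}$,
$c=-k$ shows. We call \emph{data} the quantities $B,\lambda,\Lambda,q$ and the
norms of $b$ and $c$ in \textbf{(H3)} or \textbf{(H3$'$)}.

The second is that \emph{\eqref{WH} is false in part of the range}
\textbf{(H3)}. For a quick example take $N=m_0=7$, $A=I$, $c=f=0$,
$\frac{27}4<q<7$, and
\[
w=|x|^{-\e},\qquad b=-\nabla w,\qquad 0<\e<\tfrac7q-1 .
\]
Then $b\in L^q_{\rm loc}$, $\dv b=-\Delta w\ge0$, and $\LL e^w=e^w\Delta w\le0$
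for $x\neq0$. As $j\to\infty$, the super-solutions $\min(e^w,j)$ have bounded
infimum on $\Q_+$ and are unbounded in every $L^p(\Q_-)$. The exact threshold is
\[
q_*:=Q+2\quad\text{if }m_0\ge2,\qquad q_*:=Q+1\quad\text{if }m_0=1 .
\]
Below it, the loss is controlled by the potential
\[
U_b(\zeta):=\int_{\Q^0}\Gamma(z,\zeta)\,|b(z)|^2\,dz ,
\]
where $\Gamma$ is the fundamental solution of $\K$. Note that
$\|U_b\|_{L^1(\Q^0)}\le\|b\|^2_{L^2(\Q^0)}$.

\begin{theorem}[Weak Harnack inequality]\label{main}
Assume \textbf{(H1)} and \textbf{(H2)}. There is $R_0=R_0(B)$ such that the
following holds for all non-negative weak super-solutions $u$ in $\Q^0$, with
$C,p>0$ depending only on the data.
\begin{itemize}
\item[(i)] Under \textbf{(H3$'$)}, \eqref{WH} holds, and $p$ is independent of
$b$ and $c$.
\item[(ii)] Under \textbf{(H3)},
\[
\Big(\int_{\Q_-}u^p\,e^{-U_b}\Big)^{1/p}\le
C\Big(\inf_{\Q_+}u+\|f\|_{L^q(\Q^0)}\Big).
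\]
\item[(iii)] Under \textbf{(H3)} with $q\ge q_*$, \eqref{WH} holds.
\item[(iv)] Under \textbf{(H3)} with $\dv b\in L^q$, for instance $\dv b=0$,
\eqref{WH} holds with $p=p(Q,q)$ and with $C$ depending also on $\|\dv b\|_q$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{false}
Let $B$ satisfy \textbf{(H2)} and let $\frac34(Q+2)<q<q_*$. For any $C$, $p$,
$R_0$ and any radius of $\Q_\pm$, inequality \eqref{WH} fails for some smooth
super-solution $u\ge0$ with $A=I$, $c=f=0$, $\dv b\ge0$ and $\|b\|_q\le1$.
\end{proposition}

Thus we obtain \cite[Theorem 1.3]{AR}, with constants depending on the data, for
exactly those $B$ and $q$ for which it is true. The usual consequences follow.

\begin{theorem}[Harnack inequality]\label{harnack}
In cases {\rm(i)}, {\rm(iii)} and {\rm(iv)}, non-negative weak solutions in
$\Q^0$ satisfy
\[
\sup_{\Q_{1/4}+(0,-3/4)}u\le C\Big(\inf_{\Q_+}u+\|f\|_{L^q(\Q^0)}\Big),
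\]
where $C$ has the same dependence as in Theorem \ref{main}.
\end{theorem}

\begin{theorem}[H\"older regularity]\label{holder}
Under \textbf{(H1)}, \textbf{(H2)} and \textbf{(H3$'$)} there are $C,\mu,r_0>0$,
depending only on the data, such that weak solutions in $\Q_1$ satisfy
\[
\osc_{z_0\circ\Q_r}u\le Cr^\mu\big(\|u\|_{L^2(\Q_1)}+\|f\|_{L^q(\Q_1)}\big),
\qquad z_0\in\Q_{1/2},\quad 0<r\le r_0,
\]
where $\circ$ is the group law \eqref{group}.
\end{theorem}

In \cite[Theorem 1.4]{AR} the supremum is taken over all of $\Q_-$, which reaches
the initial time. The solutions $\Gamma(\cdot,(0,-1-\e))$ rule this out. We do
not decide whether Theorem \ref{harnack} holds under \textbf{(H3)} alone. Theorem
\ref{holder} does not: for $N\ge3$ and $1<q<N$, Wu \cite{Wu} constructs a
divergence-free $b\in L^q(\R^N)$ and a bounded discontinuous weak solution of
$\Delta u+\langle b,\nabla u\rangle=0$, and \textbf{(H3)} allows such $q$ when
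$N=m_0\ge7$.

\subsection{Comparison with existing results and organization of the paper}
Local boundedness for Kolmogorov equations is due to Pascucci and Polidoro
\cite{PP}, H\"older continuity to Wang and Zhang \cite{WZ}, and the kinetic
Harnack inequality to Golse, Imbert, Mouhot and Vasseur \cite{GIMV}. The proofs
of the weak Harnack inequality known to us add two further stages to local
boundedness.
\begin{itemize}
\item In \cite{GI,AR}, a weak Poincar\'e inequality gives expansion of
positivity. This is then iterated over stacked cylinders by an ink-spots theorem.
\item In \cite{GM,ADGLMR}, trajectories give a Poincar\'e inequality and an
intermediate value lemma, and a covering argument follows. The weighted theory of
\cite{Ny} uses compactness and ink spots.
\item In \cite{DMNZ}, critical trajectories give an $L^1$ estimate for $\log u$.
This is combined with a further Moser iteration and the lemma of Bombieri and
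Giusti. That proof also gives the optimal range of $p$, which we do not pursue.
\end{itemize}
A different route to the Harnack inequality, through the fundamental solution of
the rough equation, is taken in \cite{DN}.

We replace both stages by one computation. Let $E\subset\Q_-$ be a set where
$u>M$, and let $g$ solve the constant coefficient equation with source
proportional to $\mathbf 1_E/|E|$. We test the inequality for a logarithm of $u$
with
\[
\varphi=e^{-t}(\sqrt g-1)_+^2 .
\]
This function has bounded support because $g$ decays. Since the truncation is
convex, the error it produces has a favourable sign. What remains is the Fisher
information $\int_{\{g>1\}}|\nabla g|^2/g$, and the entropy identity bounds it by
$C(1+\log_+(1/|E|))$. After normalization, local boundedness gives
$\log M\le C(1+\log_+(1/|E|))$. This is already the power decay of level sets
that \eqref{WH} requires. We never pass to small scales, where the $L^q$ norm of
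the drift would blow up for $q<Q+2$.

The closest earlier argument is that of Dietert and Hirsch \cite{DH}, who also
test a logarithm of $u$ against the solution of a smooth problem with source
$\mathbf 1_E$. They localize by cut-off functions and use $L^s$ bounds for that
solution and its gradient, obtaining a pointwise lower bound when $|E|$ is
bounded below. What we add is the convex truncation and the entropy bound, which
give the power dependence on $|E|$. The logarithmic transform goes back to Nash,
Moser and Kruzhkov \cite{Na,Mo,Kr}, and testing it against a Gaussian goes back
to Nash. The entropy identity is a form of de Bruijn's identity \cite{St}.
Section \ref{sec-bdd} follows the method of \cite{Mo,PP,APR} and is included to
keep the proof self-contained. The only fact about Kolmogorov operators that we
quote is the formula for $\Gamma$.

Section \ref{sec-prel} collects the preliminaries and Section \ref{sec-bdd}
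proves local boundedness. Section \ref{sec-log} contains the new argument.
Section \ref{sec-main} deduces parts (i) and (ii) of Theorem \ref{main}, and
Theorems \ref{harnack} and \ref{holder}. The appendices are needed only for
drifts in $L^q$ with $q\le Q+2$. Appendix \ref{app-drift} proves (iii) and (iv),
and Appendix \ref{app-false} proves Proposition \ref{false}.

\section{Preliminaries}\label{sec-prel}

We write $S:=\R^N\times(-1,0)$ and
$\PP v:=\dv(A\nabla v)+Yv+\langle b,\nabla v\rangle$. Differential inequalities
are meant in distributions. The group law and the dilations are
\begin{equation}\label{group}
\begin{aligned}
(\xi,\tau)\circ(x,t)&=(x+e^{-tB}\xi,\,t+\tau),\\
\delta_r(x,t)&=(rx^{(0)},r^3x^{(1)},\dots,r^{2\kappa+1}x^{(\kappa)},r^2t).
\end{aligned}
\end{equation}
The fields $\nabla$ and $Y$ commute with left translations and are homogeneous of
degree $1$ and $2$. Since $\operatorname{tr}B=0$, translations preserve Lebesgue
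measure and $Y^*=-Y$.

We fix some exponents. Let $q_b:=q$ under \textbf{(H3)} and $q_b:=2q$ under
\textbf{(H3$'$)}, so that $q_b>2$, and let
\[
\frac1\alpha:=\frac12-\frac1{2q},\qquad\frac1\sigma:=\frac12+\frac1{q_b}.
\]
Under either assumption the inequalities
\begin{equation}\label{beta}
\frac12-\frac1\beta<\frac1{Q+2},\qquad\frac1\sigma-\frac1\beta<\frac2{Q+2}
\end{equation}
hold for $\beta=\alpha$. We fix $\beta>\alpha$ for which they still hold, and set
$\chi:=\beta/\alpha>1$.

Let $z=(x,t)$, $\zeta=(\xi,\tau)$ and $s=t-\tau$. The fundamental solution of
$\K$ (see \cite{LP}) vanishes for $s\le0$, and for $s>0$ it is
\begin{equation}\label{Gamma}
\Gamma(z,\zeta)=s^{-Q/2}\gamma\big(d_s^{-1}(x-e^{-sB}\xi)\big)
=s^{-Q/2}\gamma\big(d_s^{-1}x-e^{-B}d_s^{-1}\xi\big).
\end{equation}
Here $d_s$ is the spatial part of $\delta_{\sqrt s}$, and $\gamma$ is a centred
non-degenerate Gaussian probability density depending only on $B$. For
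$h\in C_c^\infty(S)$ the functions
$\Gamma h:=\int\Gamma(\cdot,\zeta)h(\zeta)\,d\zeta$ and
$\Gamma^*h:=\int\Gamma(z,\cdot)h(z)\,dz$ are smooth, and
$\K\Gamma h=\K^*\Gamma^*h=-h$.

By \eqref{Gamma}, $\Gamma$ has unit integral in $x$ and in $\xi$ when $s>0$. For
$1\le a\le3$, integration in either $z$ or $\zeta$, with the other point fixed in
$S$, gives
\begin{equation}\label{kernel}
\int_S\Gamma^a\le C\int_0^1s^{-(a-1)Q/2}\,ds,\qquad
\int_S|\nabla_\xi\Gamma|^a\le C\int_0^1s^{-(a-1)Q/2-a/2}\,ds .
\end{equation}
These bounds are finite for $1-\frac1a<\frac2{Q+2}$ and for
$1-\frac1a<\frac1{Q+2}$, respectively.

\begin{lemma}\label{sobolev}
Let $Z\in L^1(S)$, $F\in L^2(S)$ and $H\in L^\sigma(S)$ vanish for large $|x|$
and near $t=-1$. If $\K Z\ge\dv F+H$ in $S$, then
$\|Z_+\|_\beta\le C(\|F\|_2+\|H\|_\sigma)$.
\end{lemma}

\begin{proof}
For $0\le h\in C_c^\infty(S)$ the function $\Gamma^*h$ is non-negative and
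vanishes near $t=0$. In view of the supports we may test with it. As $h$ is
arbitrary,
\[
Z(z)\le\int_S\big(\langle\nabla_\xi\Gamma(z,\zeta),F(\zeta)\rangle
-\Gamma(z,\zeta)H(\zeta)\big)\,d\zeta\quad\text{for a.e. }z\in S.
\]
Now apply Young's inequality for integral operators, with \eqref{kernel} and
\eqref{beta}.
\end{proof}

In particular, suppose that $u,\nabla u\in L^2$ and $Yu=\dv H_1+H_0$ with
$H_0,H_1\in L^2$ in $\Q^0$ or $\Q_1$, as is the case for $u\in\mathcal W$. For a
cut-off function $\psi$ we have $\K(\psi u)=\dv F+H$ with $F,H\in L^2$. The
lemma, applied to $\pm\psi u$, shows that $u\in L^\beta$ away from the bottom and
the lateral boundary. Hence also $cu\in L^1_{\rm loc}$.

\begin{lemma}[Chain rule]\label{chain}
Let $v,\nabla v\in L^2_{\rm loc}$ and $H\in L^1_{\rm loc}$. Let $\Phi$ be $C^2$,
with $\Phi'$ and $\Phi''$ bounded, on a closed interval containing the values of
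$v$. Suppose that $\PP v\ge H$ and $\Phi'\ge0$, or that $\PP v\le H$ and
$\Phi'\le0$, or that $\PP v=H$. Then
\[
\PP\Phi(v)\ge\Phi'(v)H+\Phi''(v)\langle A\nabla v,\nabla v\rangle .
\]
\end{lemma}

\begin{proof}
Let $v_\e(z):=\int\eta_\e(\zeta)v(\zeta\circ z)\,d\zeta$ be the usual group
mollification, with $\eta_\e\ge0$. It commutes with $\nabla$, $\dv$ and $Y$. Put
$F:=A\nabla v$ and $H':=H-\langle b,\nabla v\rangle$. Mollifying the hypothesis
and multiplying by $\Phi'(v_\e)$, we get the pointwise inequality
\[
\dv\big(\Phi'(v_\e)F_\e\big)+Y\Phi(v_\e)\ge
\Phi'(v_\e)H'_\e+\Phi''(v_\e)\langle F_\e,\nabla v_\e\rangle .
\]
Here $v_\e,\nabla v_\e,F_\e$ converge in $L^2_{\rm loc}$ and $H'_\e$ converges in
$L^1_{\rm loc}$. We pass to the limit along a sequence for which $v_\e\to v$ a.e.
\end{proof}

Finally, test functions need not vanish at the final time. Let $Z\ge0$, $F$ and
$H$ be integrable in $\Q^0$ or $\Q_r$. Let $\varphi\ge0$ be $C^1$ up to $t=0$ and
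vanish near the bottom and the lateral boundary. Then
\begin{equation}\label{test}
YZ+\dv F\ge H\quad\Longrightarrow\quad
\int\big(Z\,Y\varphi+\langle F,\nabla\varphi\rangle+H\varphi\big)\le0 .
\end{equation}
To see this, test with $\varphi\,\theta(t)$, where $\theta$ is non-increasing and
vanishes near $0$. Discard the term $\int Z\varphi\theta'\le0$ and let
$\theta\uparrow1$.

\section{Local boundedness for weak sub-solutions}\label{sec-bdd}

In this section and the next we assume \textbf{(H1)}, \textbf{(H2)} and one of
\textbf{(H3)}, \textbf{(H3$'$)}. The coefficient $c$ plays no role in them.

\begin{theorem}\label{bdd}
Let $\frac14\le\rho<r\le1$ and $0<p\le2$. Suppose that in $\Q_r$ we have
$v\in L^\alpha$, $\nabla v\in L^2$, $\inf v>0$ and $\PP v\ge-Vv$, where
$0\le V\in L^q$. Then
\[
\sup_{\Q_\rho}v\le C\|v\|_{L^p(\Q_r)},
\]
where $C$ depends only on $p,\rho,r,B,\lambda,\Lambda,q$ and on bounds for
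$\|b\|_{q_b}$ and $\|V\|_q$.
\end{theorem}

\subsection{Caccioppoli and Sobolev inequalities}
Of $A$ and $b$, the next lemma uses only the bounds $|A|\le\Lambda$ and
$b\in L^{q_b}$.

\begin{lemma}\label{gain}
Let $\frac14\le\rho<r\le1$. Suppose that in $\Q_r$ we have $0\le w\in L^\alpha$,
$\nabla w\in L^2$ and
\begin{equation}\label{two}
\PP w\ge-Vw,\qquad
Y(w^2)+\dv\big(2wA\nabla w+w^2\hat b\big)\ge\lambda|\nabla w|^2-Vw^2,
\end{equation}
with $V,\hat b\in L^q$. Then
\[
\|w\|_{L^\beta(\Q_\rho)}\le CK\|w\|_{L^\alpha(\Q_r)},\qquad
K:=\frac{1+\|V\|_q+\|\hat b\|_q}{(r-\rho)^2}.
\]
\end{lemma}

\begin{proof}
Take a smooth $0\le\psi\le1$ that equals $1$ on $\Q_\rho$, vanishes near the
bottom and the lateral boundary of $\Q_r$, and satisfies
$|\nabla\psi|+|Y\psi|\le C/(r-\rho)$. Apply \eqref{test} with $\varphi=\psi^2$ to
the second inequality in \eqref{two}:
\[
\lambda\int\psi^2|\nabla w|^2\le\int4\Lambda\psi w|\nabla w||\nabla\psi|
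+\int w^2\big(2|Y\psi|+2|\hat b||\nabla\psi|+|V|\big).
\]
Since $\frac1q+\frac2\alpha=1$, the inequalities of Young and H\"older give
$\|\psi\nabla w\|_2\le C\sqrt K\|w\|_\alpha$. The first inequality in \eqref{two}
gives $\K(\psi^2w)\ge\dv F+H$, where
\begin{align*}
F&=\nabla(\psi^2w)-\psi^2A\nabla w,\\
H&=2\psi\langle A\nabla w,\nabla\psi\rangle-\psi^2\langle b,\nabla w\rangle
+w\big(Y(\psi^2)-\psi^2V\big).
\end{align*}
As $\frac1q+\frac1\alpha\le\frac1{q_b}+\frac12=\frac1\sigma$, we have
$\|F\|_2+\|H\|_\sigma\le CK\|w\|_\alpha$. Lemma \ref{sobolev} concludes the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{bdd}}
Suppose first that $v$ is bounded, which is the only case needed for Theorem
\ref{main}. For $m\ge1$ and $w=v^m$, the chain rule gives
\[
\PP w\ge-mVw,\qquad\PP(w^2)\ge2\lambda|\nabla w|^2-2mVw^2 .
\]
The drift term $\langle b,\nabla(w^2)\rangle$ is at most $\dv(w^2b)$ under
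\textbf{(H3)}, as one sees by mollifying $w^2$. Under \textbf{(H3$'$)} we bound
it by $\lambda|\nabla w|^2+\lambda^{-1}|b|^2w^2$, where $|b|^2\in L^q$. In both
cases Lemma \ref{gain} yields
\begin{equation}\label{step}
\|v\|_{L^{\chi\alpha m}(\Q_{\rho'})}\le
\Big(\frac{Cm}{(r'-\rho')^2}\Big)^{1/m}\|v\|_{L^{\alpha m}(\Q_{r'})},
\qquad\rho\le\rho'<r'\le r.
\end{equation}
We iterate with $m=\chi^i$ and radii $\rho'+2^{-i}(r'-\rho')$. With
$a:=2\chi/(\chi-1)$ and $\vartheta:=p/\alpha<1$, this gives
\[
\sup_{\Q_{\rho'}}v\le\frac{C}{(r'-\rho')^{a}}\|v\|_{L^\alpha(\Q_{r'})}
\le\frac{C}{(r'-\rho')^{a}}\Big(\sup_{\Q_{r'}}v\Big)^{1-\vartheta}
\|v\|_{L^p(\Q_r)}^{\vartheta}.
\]
Let $s_i$ be the supremum of $v$ on the cylinder of radius
$\frac{r+\rho}2-2^{-i}\frac{r-\rho}2$. The sequence $(s_i)$ is bounded and
$s_i\le C2^{ai}s_{i+1}^{1-\vartheta}\|v\|_p^\vartheta$. Repeated substitution
gives $s_0\le C\|v\|_p$.

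For unbounded $v$ only \eqref{step} has to be justified. Take
$w=\Phi(v):=v^m(1+v/j)^{1-m}$. The function $\Phi$ is increasing, convex and
admissible in Lemma \ref{chain} on $[\inf v,\infty)$, and
$v\Phi'(v)\le m\Phi(v)$. Hence $w\in L^\alpha$ and $\PP w\ge-mVw$. For the second
inequality in \eqref{two}, apply the chain rule to $\Psi(w)$, where
$\Psi(0)=\Psi'(0)=0$ and $0\le\Psi''\le2$ has compact support. Bound the drift
term as above and let $\Psi''\uparrow2$. Lemma \ref{gain} now applies to $w$, and
$j\to\infty$ gives \eqref{step}. \qed

\section{A logarithmic inequality}\label{sec-log}

The following estimate takes the place of the Poincar\'e inequality, the
expansion of positivity and the covering argument. From now on $R_0$ is the
radius given by Lemma \ref{entropy} below.

\begin{theorem}\label{log}
Suppose that in $\Q^0$ the function $v\ge0$ is bounded, $\nabla v\in L^2$, and
\begin{equation}\label{HJ}
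\PP v\ge\tfrac\lambda2|\nabla v|^2-V,\qquad0\le V\in L^q .
\end{equation}
Then for every set $E\subset\Q^-_{2/3}$ of positive measure
\begin{equation}\label{key}
\sup_{\Q_+}v\le C_0\Big(1+\|V\|_q+\log_+\frac1{|E|}
+\frac1{|E|}\int_E(v+U_b)\Big),
\end{equation}
where $C_0\ge1$ depends only on $B,\lambda,\Lambda,q$ and $\|b\|_{q_b}$.
\end{theorem}

\begin{lemma}\label{entropy}
There are $k_0>0$ and $R_0\ge2$, depending only on $B$, with the following
property. If $0\le h\in C_c^\infty(\Q^-_{2/3})$ and $\int h=1$, then
$g:=k_0\Gamma h$ satisfies $g\ge4$ in $\Q_{2/3}$, $g<1$ in
$S\cap\{|x|\ge R_0-1\}$, and
\begin{equation}\label{fisher}
\int_{S\cap\{g>1\}}\frac{|\nabla g|^2}{g}\le k_0\log_+\big(k_0\|h\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Q_{2/3}$ and $\zeta\in\Q^-_{2/3}$ we have $t-\tau\ge\frac19$. So
$\Gamma(z,\zeta)$ has a positive lower bound, and this determines $k_0$. For
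$0<s\le1$, formula \eqref{Gamma} gives
\[
\Gamma(z,\zeta)\le Cs^{-Q/2}\exp\Big(-\frac{|x-e^{-sB}\xi|^2}{Cs}\Big)
\le C|x-e^{-sB}\xi|^{-Q},
\]
and this determines $R_0$.

Multiply $\Delta g+Yg=-k_0h$ by $\log_+g$, which is Lipschitz and vanishes for
large $|x|$ and near $t=-1$. With $\Psi(s):=\int_0^s\log_+$, integration over $S$
gives the entropy identity
\[
\int_{S\cap\{g>1\}}\frac{|\nabla g|^2}{g}+\int_{\R^N}\Psi(g(x,0))\,dx
=k_0\int_Sh\log_+g .
\]
Since $\Psi\ge0$ and $g\le k_0\|h\|_\infty$ in $S$, \eqref{fisher} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Let $h$ and $g$ be as in the lemma, and put
\[
\varphi:=e^{-t}\Phi(g),\qquad\Phi(s):=(\sqrt s-1)_+^2 .
\]
Then $\varphi$ is $C^{1,1}$ and vanishes near the bottom and the lateral boundary
of $\Q^0$. Moreover
\begin{equation}\label{phi}
\varphi\ge1\ \text{ in }\Q_{2/3},\qquad\varphi\le eg,\qquad
\frac{|\nabla\varphi|^2}{\varphi}=e^{-t}\frac{|\nabla g|^2}{g}\ \text{ on }
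\{\varphi>0\}=\{g>1\}.
\end{equation}
The derivative $\Phi'(s)=(1-s^{-1/2})_+$ is non-decreasing with values in
$[0,1]$. Hence, almost everywhere,
\[
\K\varphi=\varphi+e^{-t}\big(\Phi''(g)|\nabla g|^2-k_0\Phi'(g)h\big)
\ge\varphi-ek_0h .
\]
Multiplying by $v\ge0$ and integrating over $\Q^0$, we get
\[
\int v\varphi\le ek_0\int vh+\int v\,Y\varphi
-\int\langle\nabla v,\nabla\varphi\rangle .
\]
On the other hand, \eqref{HJ} and \eqref{test} give
\[
\int v\,Y\varphi\le-\int\langle A\nabla v,\nabla\varphi\rangle
+\int\varphi\Big(\langle b,\nabla v\rangle+V-\frac\lambda2|\nabla v|^2\Big).
\]
We add the two inequalities. Young's inequality absorbs the terms that are linear
in $\nabla v$ into the quadratic one, and leaves
\[
\int v\varphi\le ek_0\int vh
+\frac{(1+\Lambda)^2}{\lambda}\int_{\{\varphi>0\}}\frac{|\nabla\varphi|^2}{\varphi}
+\int\varphi\Big(V+\frac{|b|^2}\lambda\Big).
\]
Since $\frac1q<\frac2{Q+2}$, \eqref{kernel} and Minkowski's inequality bound $g$
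in $L^{q/(q-1)}(S)$, so $\int Vg\le C\|V\|_q$. By Fubini's theorem,
$\int_{\Q^0}|b|^2g=k_0\int hU_b$. With \eqref{phi} and \eqref{fisher} we obtain
\begin{equation}\label{L1}
\int_{\Q_{2/3}}v\le C\Big(1+\|V\|_q+\log_+\|h\|_\infty+\int h\,(v+U_b)\Big).
\end{equation}

Take for $h$ the mollifications of $\mathbf 1_{E'}/|E'|$, with $E'\subset E$
compact, and then let $|E'|\uparrow|E|$. As $v+U_b\in L^1$, this proves
\eqref{L1} for $h=\mathbf 1_E/|E|$. Finally, $\bar v:=v+1+\|V\|_q$ satisfies
$\PP\bar v\ge-\bar V\bar v$, where $\bar V:=V/(1+\|V\|_q)$ has norm at most $1$.
Theorem \ref{bdd} gives $\sup_{\Q_+}\bar v\le C\int_{\Q_{2/3}}\bar v$, and
\eqref{key} follows.
\end{proof}

\section{Main results}\label{sec-main}

\subsection{Weak Harnack inequality}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)} and {\rm(ii)}]
Dividing $u$ and $f$ by any number larger than $\inf_{\Q_+}u+\|f\|_q$, we may
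assume that $\inf_{\Q_+}u\le1$ and $\|f\|_q\le1$. We must then bound the
left-hand sides by a constant. With $V:=|c|+|f|$ we have $\PP(u+1)\le V(u+1)$.
For $M>1$ set
\[
v:=G(u+1),\qquad G(s):=\log(1+M/s).
\]
Since $0<-G'(s)\le1/s$ and $G''\ge(G')^2$, the chain rule gives
\begin{equation}\label{logeq}
\PP v\ge\langle A\nabla v,\nabla v\rangle-V .
\end{equation}
The function $v$ is bounded and non-negative, $v\le\log2$ on $\{u>M\}$, and
$\sup_{\Q_+}v\ge\log(M/2)$. Theorem \ref{log} therefore shows that
\begin{equation}\label{level}
\log M\le C+C_0\log_+\frac1{|E|}+\frac{C_0}{|E|}\int_EU_b
\end{equation}
for every $E\subset\{u>M\}\cap\Q^-_{2/3}$ of positive measure.

Let $p:=1/(4C_0)$. If $U_b\le2p\log M$ on $E$, the last term is at most
$\frac12\log M$. Hence
\begin{equation}\label{decay}
\big|\{u>M,\ U_b\le2p\log M\}\cap\Q^-_{2/3}\big|\le CM^{-2p}.
\end{equation}
On the rest of $\{u>M\}$ we have $e^{-U_b}\le M^{-2p}$. Thus
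\[
\int_{\Q_-}u^pe^{-U_b}
=\int_0^\infty pM^{p-1}\int_{\{u>M\}\cap\Q_-}e^{-U_b}\,dz\,dM
\le|\Q_-|+C\int_1^\infty M^{-p-1}\,dM\le C,
\]
which proves (ii).

Under \textbf{(H3$'$)} we use
$\langle b,\nabla v\rangle\le\frac\lambda2|\nabla v|^2+\frac1{2\lambda}|b|^2$ in
\eqref{logeq}. This gives \eqref{HJ} for the operator with zero drift, with
$V+\frac1{2\lambda}|b|^2\in L^q$ in place of $V$. The same argument then applies
with $U_b$ replaced by $0$ and with $C_0$ independent of $b$ and $c$. This proves
(i).
\end{proof}

\subsection{Harnack inequality and local H\"older continuity}
Let $u$ be a weak solution and $k>\|f\|_q$. By the chain rule,
$v:=\sqrt{u^2+k^2}$ satisfies $\PP v\ge-(|c|+|f|/k)v$. By the remark after Lemma
\ref{sobolev}, $v\in L^\alpha$ in smaller cylinders. So Theorem \ref{bdd} applies
to $v$ there.

\begin{proof}[Proof of Theorem \ref{harnack}]
We have $\Q_-=\Q_{1/2}+(0,-\frac34)$. After this time translation, Theorem
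\ref{bdd} with $\rho=\frac14$ and $r=\frac13$ bounds the supremum by
$C(\|u\|_{L^p(\Q_-)}+k)$. Apply \eqref{WH} and let $k\downarrow\|f\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Let $J:=\|u\|_{L^2(\Q_1)}+\|f\|_{L^q(\Q_1)}$. Theorem \ref{bdd} gives $|u|\le CJ$
in $\Q_{3/4}$. Choose $r_0,\theta\in(0,1)$ so that $\delta_\theta\Q^0\subset\Q_+$
and $z_0\circ\delta_{r_0}\Q^0\subset\Q_{3/4}$ for all $z_0\in\Q_{1/2}$. For
$r\le r_0$ let $o(r)$ be the oscillation of
$\tilde u:=u(z_0\circ\delta_r\,\cdot)$ on $\Q^0$, and put
$\e:=2-\frac{Q+2}q>0$.

We treat $f-cu$ as the source. Then $\tilde u$ solves an equation \eqref{eq} with
$c=0$, with drift of norm at most $r^{\e/2}\|b\|_{2q}$, and with source of norm
at most $Cr^\e J$. Apply \eqref{WH} to $\sup\tilde u-\tilde u$ and to
$\tilde u-\inf\tilde u$, whose sum is $o(r)$. This gives
\[
o(r)\le C\big(o(r)-o(\theta r)+r^\e J\big),\quad\text{that is,}\quad
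o(\theta r)\le(1-C^{-1})\,o(r)+r^\e J .
\]
Iteration yields $o(r)\le Cr^\mu J$. Since $\Q_r\subset\delta_r\Q^0$, the theorem
follows.
\end{proof}

\appendix

\section{Critical and supercritical drifts}\label{app-drift}

We keep the normalization and the notation of the proof of Theorem \ref{main}
(ii).

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
Let $E=\{u>M\}\cap\Q_-$ have positive measure, and put
$g:=\Gamma(\mathbf 1_E/|E|)$. It suffices to show that
\begin{equation}\label{crit}
\frac1{|E|}\int_EU_b=\int_{\Q^0}|b|^2g\le C\Big(1+\log_+\frac1{|E|}\Big).
\end{equation}
Indeed, \eqref{level} then gives $|E|\le CM^{-1/C}$, and we integrate in $M$ as
before.

Suppose first that $q\ge Q+2$. Let $a:=1+\frac2Q$, whose conjugate exponent is
$\frac{Q+2}2$. For $0<\e\le\frac1Q$, Jensen's inequality and \eqref{kernel} give
$\int_Sg^{a-\e}\le C/\e$. Since $g\le1/|E|$, it follows that
$\int_Sg^a\le C|E|^{-\e}/\e$. We choose $1/\e=Q+\log_+(1/|E|)$, and H\"older's
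inequality gives \eqref{crit}.

It remains to treat $m_0=1$ and $q\ge Q+1$. Write $x=(x_1,x')$. Increasing the
radius in the statement by one, we may assume that \textbf{(H3)} holds for
$|x_1|<R_0+1$. Since $b$ is monotone in $x_1$, in $\Q^0$ we have
\[
|b|\le\bar b(x',t):=\|b(\cdot,x',t)\|_{L^q(-R_0-1,R_0+1)},\qquad\bar b\in L^q .
\]
So $\int_{\Q^0}|b|^2g\le\int\bar b^2\bar g$, where
$\bar g:=\int_{-R_0}^{R_0}g\,dx_1\le2R_0/|E|$. If $N=1$, then $\bar g\le1$ and
\eqref{crit} follows. Otherwise the Gaussian kernel $\int\Gamma\,dx_1$,
integrated in $(x',t)$, satisfies the first bound in \eqref{kernel} with $Q-1$ in
place of $Q$. The previous paragraph then applies to $\bar g$ and $\bar b$ with
this substitution.
\end{proof}

Part (iv) has a parabolic precedent for divergence-free drifts in \cite{IKR}. We
use Moser's reverse H\"older inequality for small powers and an iteration on
level sets in the manner of De Giorgi.

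\begin{proof}[Proof of Theorem \ref{main} {\rm(iv)}]
Put $\ell(M,r):=|\{u+1>M\}\cap\Q^-_r|$. By \eqref{decay} and Chebyshev's
inequality for $U_b$, we have $\ell(M,\frac23)\le C/\log M$ for $M\ge3$. Let
\[
w:=e^{-v/4}=\Big(\frac{u+1}{u+1+M}\Big)^{1/4}.
\]
By \eqref{logeq} and the chain rule for $-e^{-v/4}$ and $-e^{-v/2}$,
\[
-\PP w\ge-Vw,\qquad-\PP(w^2)\ge4\lambda|\nabla w|^2-Vw^2 .
\]
The reflection $t\mapsto-1-t$ turns $-\PP$ into an operator of the same form with
coefficients $-A,-B,-b$. For that operator \eqref{two} holds with $\hat b=-b$ and
with $V+\dv b$ in place of $V$. Lemma \ref{gain} does not use the sign of $A$ or
of $\dv b$, so it gives
$\|w\|_{L^\beta(\Q_\rho^-)}\le C(r-\rho)^{-2}\|w\|_{L^\alpha(\Q_r^-)}$.

Now $w\le1$ everywhere, $w\ge2^{-1/4}$ where $u+1>M$, and $w\le(L/M)^{1/4}$ where
$u+1\le L$. As $\alpha>2$, for $L\le M$ and $\frac12\le\rho<r\le\frac23$ we get
\begin{equation}\label{rec}
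\ell(M,\rho)\le C(r-\rho)^{-2\beta}\big(\ell(L,r)+(L/M)^{1/2}\big)^\chi .
\end{equation}
Let $\nu:=\frac{1+\chi}2$, $\e_i:=\e^{\nu^i}$, $r_i:=\frac12+\frac16 2^{-i}$ and
$M_{i+1}:=M_i\e_i^{-2}$. If $\ell(M_i,r_i)\le\e_i$, then \eqref{rec} gives
\[
\ell(M_{i+1},r_{i+1})\le C4^{\beta i}\e^{(\chi-\nu)\nu^i}\e_{i+1}\le\e_{i+1},
\]
provided that $\e\in(0,1)$ is fixed small enough, independently of $i$. Choose
$M_0$ with $\ell(M_0,\frac23)\le\e$. By induction, $\ell(M_i,\frac12)\le\e_i$ for
all $i$. Since $M_{i+1}\le M_0\e_i^{-2\nu/(\nu-1)}$, it follows that
$\ell(M,\frac12)\le(M_0/M)^{(\nu-1)/(2\nu)}$ for all $M\ge M_0$. This proves
\eqref{WH} with $p=(\nu-1)/(4\nu)$.
\end{proof}

\section{Sharpness of the threshold}\label{app-false}

\begin{proof}[Proof of Proposition \ref{false}]
Write $x=(x^{(0)},x')$. Fix $\eta\in(0,\frac12)$ such that
$|\langle Bx,x\rangle|\le\frac12$ for $|x|\le2\eta$. For $k\ge1$ define
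\[
b_k:=\frac{k\,x^{(0)}}{\max(1,|x^{(0)}|)^{m_0}}\,\mathbf 1_{\{|x'|<1,\ 0<t<1\}},
\qquad G_k:=\exp\Big(\frac k2\big(\eta^2-|x|^2-t\big)\Big),
\]
and let $\LL_k:=\K+\langle b_k,\nabla\rangle$. Then $\dv b_k\ge0$. For
$|x|\le2\eta$ and $0<t<1$,
\[
\LL_kG_k=-k\big(m_0-\tfrac12+\langle Bx,x\rangle\big)G_k\le0 .
\]
Let $\psi\ge0$ be a smooth function of $|x|^2+t$ that equals $1$ where this
quantity is at most $\eta^2$ and vanishes where it is at least $2\eta^2$. Where
the derivatives of $\psi$ do not vanish we have $G_k\le1$. Hence
$\LL_k(\psi G_k)\le C_1k$ for $0<t<1$, and $\psi G_k=0$ for $t\ge\frac12$.

Take smooth non-decreasing functions $\theta_0(t)$ and $\theta_1(t)$ such that
$\theta_0=0$ for $t\le0$, $\theta_0=1$ for $t\ge\eta^2/4$, $0\le\theta_1\le2$,
and $\theta_1'=1$ on $[0,1]$. Then
\[
u_k:=\theta_0\psi G_k+C_1k\theta_1
\]
is smooth and non-negative, and $\LL_ku_k\le0$ in $\R^{N+1}$. Moreover
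$u_k\le2C_1k$ for $t\ge1$, while $u_k\ge e^{k\eta^2/4}$ on the fixed non-empty
open set $\{t>\eta^2/4,\ |x|^2+t<\eta^2/2\}$.

By homogeneity, $u(x,t):=u_k(\delta_{1/r}(x,t+1))$ is a super-solution for the
drift $b(x,t):=r^{-1}b_k(\delta_{1/r}(x,t+1))$, and $\dv b\ge0$. Since $q>2$, on
any fixed bounded set we have
\[
\int|b|^q\le Ck^qr^{Q+2-q}\int_{\{y\in\R^{m_0}:\,|y|<C/r\}}
\min\big(1,|y|^{1-m_0}\big)^q\,dy\le Ck^qr^{q_*-q}.
\]
Choose $r=k^{-2q/(q_*-q)}$, so that $\|b\|_q\to0$ as $k\to\infty$. For large $k$,
\[
\inf_{\Q_+}u\le2C_1k,\qquad\int_{\Q_-}u^p\ge C^{-1}r^{Q+2}e^{pk\eta^2/4}.
\]
As $r$ is a fixed power of $k$, this contradicts \eqref{WH}.
\end{proof}

\end{document}
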